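\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\DD}{{\cal D}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\MM}{{\cal M}}
\newcommand{\SSS}{{\cal S}}
\newcommand{\TT}{{\cal T}}
\newcommand{\UU}{{\cal U}}
\newcommand{\VV}{{\cal V}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

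\begin{document}
\title{Reflected BSDEs in measurable time-dependent convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve multidimensional backward stochastic differential equations
with normal reflection in a random convex region that is only
progressively measurable in time. The filtration is arbitrary, and the
Mokobodzki condition is not required. We assume that the one-sided
lower limits of the region have interior points, and we impose a growth
condition satisfied by all bounded regions and by all regions with the
Mokobodzki property. Neither assumption can be omitted. We also study
approximation by equations reflected at finitely many predictable
times, and show that penalization may diverge.
\end{abstract}

\section{Introduction}

This paper is concerned with backward stochastic differential equations
reflected in a moving random convex subset of $\R^m$ (RBSDEs). We ask
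how little has to be known about the motion of the set for the equation
to be well posed.

For $m=1$ very little is needed. The theory began with continuous
barriers \cite{EKPPQ,CK}. Peng and Xu \cite{PX} allowed the barriers to
be merely measurable (see also \cite{Kl1}). The Mokobodzki condition,
which asks for a suitably integrable semimartingale between the
barriers, was replaced by their strict separation in \cite{HH,HHO}.
General filtrations are treated in \cite{Kl2,Kl3}, optional barriers in
\cite{GIOOQ}, and a quantitative description of the Mokobodzki
condition has recently been given in \cite{KR}. These works rely on
comparison theorems or on optimal stopping.

Neither tool is available for $m\ge2$. Equations in a fixed convex
domain were solved in \cite{GP} and, with jumps, in \cite{O}; for fixed
non-convex domains see \cite{CNR,ACNR}. The basic result on random
moving regions $\DD=\{D_t;\,t\in[0,T]\}$ is due to Klimsiak, Rozkosz
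and S\l omi\'nski \cite{KRS}. They prove existence and uniqueness for
square-integrable data and a Lipschitz coefficient, provided that
\begin{enumerate}[(i)]
\item the filtration is generated by a Wiener process,
\item $t\mapsto D_t$ is c\`adl\`ag in the Hausdorff metric (after
intersection with balls),
\item some semimartingale $A$ of class $\HH^2$ satisfies
$A_t\in\Int D_t$ and $\inf_{t\le T}\dist(A_t,\partial D_t)>0$.
\end{enumerate}
Wiener--Poisson versions were later obtained for deterministic regions
\cite{NO}, for continuous random regions \cite{FOR} and for c\`adl\`ag
random regions \cite{EFO}. We know of no result on normal reflection in
dimension $m\ge2$ that goes beyond (ii) or (iii).

Our aim is to remove (i) and (ii) and to weaken (iii) substantially. On
a filtered space satisfying only the usual conditions we consider the
equation
\begin{equation}
\label{eq1.1}
Y_t=\xi+\int_t^Tf(s,Y_s,Z^M_s)\,ds+K_T-K_t-(M_T-M_t),\quad t\in[0,T].
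\end{equation}
Here $M$ is a local martingale and $Z^M$ is, for instance, its integrand
with respect to a Wiener process and a Poisson measure. The process $K$
is predictable, has finite variation and acts along inward normals.
The region is only progressively measurable, so, as in \cite{PX}, the
c\`adl\`ag process $Y$ is required to lie in $D_t$ for almost every
$t$. For right-continuous regions this gives $Y_t\in D_t$ for all $t<T$.

We make two assumptions on $\DD$. The first, (H4), is pathwise and
local: on either side of each instant, almost all nearby sets $D_s$
contain a common ball. For c\`adl\`ag barriers this is the separation
condition of \cite{HHO}. The second, (H5), restricts growth. It holds
if for some $S\in\HH^2$ and some radius process $R$ with
square-integrable supremum the projection onto the ball $B(S_t,R_t)$
maps $D_t$ into itself. With $R=0$ this is the Mokobodzki condition, in
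which the semimartingale may now touch the boundary. With $S=0$ it
covers every bounded region.

Our main result, Theorem \ref{thm:main}, states that under these
assumptions (\ref{eq1.1}) has a unique solution with
$\sup_t|Y_t|\in L^2$. It contains the existence and uniqueness theorem
of \cite{KRS}, and for $m\ge2$ it is new already for continuous regions
in the Wiener filtration. Corollary \ref{cor:iff} gives, under (H4), a
necessary and sufficient condition for all of $Y,M,K$ to be
square-integrable. In particular, this property depends on the region
alone and not on $\xi,f$. Two examples mark the limits of the theorem.
For $m\ge2$, in contrast with the scalar case, there may be no
square-integrable solution even if $\DD$ is continuous and contains a
unit ball with bounded continuous centre (Example \ref{ex:growth}).
Existence may also fail if (H4) is violated at a single instant
(Example \ref{ex:interior}).

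The proof in \cite{KRS} rests on uniform approximation of $\DD$ by
piecewise constant regions, which is impossible without (ii). The
penalization used in \cite{PX} cannot be applied either, since for
$m=2$ it may diverge (Example \ref{ex:pen}). Instead we project onto
the left lower limit of $\DD$ at finitely many predictable times, and
we let the set of these times run through all finite sets of
predictable times. This is a backward stochastic form of Moreau's
catching-up algorithm \cite{Mo}. Its deterministic model is the theory
of sweeping by a lower semicontinuous convex set containing a ball, due
to Monteiro Marques \cite[Chapter 2]{MM}. As there and in
\cite{GP,KRS}, an interior ball bounds the variation of $K$. In the
stochastic setting this bound yields only weak compactness in $L^2$,
and projections are not weakly continuous. The main work is to turn
weak convergence into uniform convergence (Lemma \ref{lem:equi} and
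Proposition \ref{prop:core}). General regions are then reached by
localization, in the spirit of \cite{HH}.

The same construction gives an approximation theorem, proved in Section
\ref{sec4}. Discrete reflection on deterministic grids is familiar from
numerical work on regular constraints \cite{BC,CEK}. Our times depend
on the data, and we obtain no rate of convergence. We keep the
Lipschitz and $L^2$ framework of \cite{KRS} throughout, and we claim
novelty only for $m\ge2$.

\section{Notation and preliminary estimates}
\label{sec2}

We write $B(a,r)$ for the closed ball in $\R^m$, $\Pi_G$ for the
projection onto a nonempty closed convex set $G$, and
$I=(\Q\cap[0,T])\cup\{T\}$. Integrals $\int_s^t$ are taken over $(s,t]$.

The space $(\Omega,\FF,(\FF_t)_{t\in[0,T]},P)$ satisfies the usual
conditions, and $\|\cdot\|_2$ is the norm of $L^2=L^2(P)$. Let $\TT$ be
the set of stopping times with values in $[0,T]$, and $\TT_p$ the set
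of predictable times with values in $(0,T]$. A nondecreasing sequence
$\{\gamma_k\}\subset\TT$ is {\em stationary} if a.s.\ $\gamma_k=T$ for
large $k$. Localization always refers to such sequences. For a process
$X$ we put $X^*_t=\sup_{s\le t}|X_s|$ and
$X^\gamma=X_{\cdot\wedge\gamma}$, and $|X|_t$ is its variation on
$[0,t]$. We use the following spaces.
\begin{itemize}
\item $\SSS$: adapted c\`adl\`ag processes, with uniform convergence in
probability. $\SSS^2$: those with
$\|X\|_{\SSS^2}=\|X^*_T\|_2<\infty$.
\item $\MM^2$ ($\MM^2_{loc}$): (locally) square-integrable martingales
starting from $0$. The brackets $[M]$ and $\langle M\rangle$ start
from $0$ and are summed over the coordinates.
\item $\VV$: predictable c\`adl\`ag processes of finite variation
starting from $0$. $\VV^p$: those with $|V|_T\in L^p$.
\item $\HH^2$: processes $S_0+N-V$ with $S_0\in L^2(\FF_0)$,
$N\in\MM^2$, $V\in\VV^2$.
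\end{itemize}

\begin{remark}[see \cite{DM,JS,Pr}]
\label{rem:gen}
We shall need the following standard facts.
\begin{enumerate}[(a)]
\item Let $\sigma,\tau$ be stopping times. If $F\in\FF_\sigma$, then
$F\cap\{\sigma<\tau\}\in\FF_{\tau-}$. If $\sigma$ is predictable and
$F\in\FF_{\sigma-}$, then $F\cap\{\sigma\le\tau\}\in\FF_{\tau-}$.
\item If $N$ is a square-integrable martingale, then
$N_{\tau-}=E(N_T|\FF_{\tau-})$ for $\tau\in\TT_p$, and
$E\int_0^T\langle N_{t-},dV_t\rangle=E\langle N_T,V_T\rangle$ for
$V\in\VV^2$.
\item Each $\tau\in\TT_p$ is the a.s.\ limit of stopping times smaller
than $\tau$. The d\'ebut of a predictable set is predictable if its
graph lies in the set. A predictable subset of $(0,T]\times\Omega$
which every $\tau\in\TT_p$ a.s.\ avoids is evanescent.
\item If $A\in\SSS$ and $|A_0|+|A|_T\in L^2$, then $A\in\HH^2$.
\item If $N\in\MM^2_{loc}$ and $V\in\VV$, then $[N,V]$ is a local
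martingale. Hence $[N-V]-\langle N\rangle$ is the sum of a local
martingale and a nondecreasing process.
\item For a real semimartingale $X$ the process
$X^+-\int_0^\cdot\one_{\{X_{s-}>0\}}\,dX_s$ is nondecreasing.
\end{enumerate}
\end{remark}

As in \cite{LLQ}, the coefficient will depend on a functional of the
martingale part. We fix a separable Hilbert space $(H,\|\cdot\|)$ and a
linear map $M\mapsto Z^M$ from $\MM^2_{loc}$ to progressively
measurable $H$-valued processes, defined $dt\otimes P$-a.e., such that
\begin{equation}
\label{eq:Z}
\|Z^M_t\|^2\,dt\le d\langle M\rangle_t.
\end{equation}
Applying (\ref{eq:Z}) to $M^\gamma$ and $M-M^\gamma$ gives
$Z^{M^\gamma}=Z^M\one_{[0,\gamma]}$. If $W$ is a $d$-dimensional
$(\FF_t)$-Wiener process, one may take $H=\R^{m\times d}$ and
$Z^M=d\langle M,W\rangle/dt$. In the Wiener--Poisson case with L\'evy
measure $\nu$ one takes $H=\R^{m\times d}\times L^2(\nu;\R^m)$, and
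$Z^M$ is the pair of integrands representing $M$.

A {\em region} is a family $\DD=\{D_t;\,t\in[0,T]\}$ of nonempty closed
convex random subsets of $\R^m$ such that $\dist(x,D_t)$ is
progressively measurable for each $x\in\R^m$. Its essential lower limit
from the left is defined path by path as
\[
D_{t-}=\Big\{x\in\R^m:\ \lim_{\varepsilon\downarrow0}\,
\esssup_{t-\varepsilon<s<t}\dist(x,D_s)=0\Big\},\quad t\in(0,T].
\]
The sets $D_{t+}$, $t\in[0,T)$, are defined likewise with
$t<s<t+\varepsilon$. The functions $\dist(\cdot,D_s)$ are convex and
$1$-Lipschitz, so $D_{t\pm}$ are closed and convex, possibly empty.

\begin{lemma}
\label{lem:lim}
Fix $\omega\in\Omega$.
\begin{enumerate}[\rm(i)]
\item If $B$ is a compact subset of $\Int D_{t-}$, then $B\subset D_s$
for a.e.\ $s$ in a left neighbourhood of $t$. The same holds for
$D_{t+}$ and right neighbourhoods.
\item For a c\`adl\`ag function $x$ the following are equivalent:
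$x_t\in D_t$ for a.e.\ $t$; $x_{t-}\in D_{t-}$ for all $t\in(0,T]$;
$x_t\in D_{t+}$ for all $t\in[0,T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $\delta>0$ and a finite set $F\subset D_{t-}$ whose convex
hull contains $B+B(0,\delta)$. For a.e.\ $s<t$ close to $t$ we have
$F\subset D_s+B(0,\delta)$, and hence
$B+B(0,\delta)\subset D_s+B(0,\delta)$. Comparing support functions
gives $B\subset D_s$.

(ii) The first property clearly implies the other two. Almost every $t$
is a Lebesgue point of $s\mapsto\dist(y,D_s)\wedge1$ for all
$y\in\Q^m$, and then for all $y\in\R^m$ by the Lipschitz property. For
such $t$ we have $D_{t\pm}\subset D_t$, which gives the converse
implications.
\end{proof}

A {\em selection} of $\DD$ is a process $X\in\SSS$ whose paths a.s.\
have the properties in Lemma \ref{lem:lim}(ii). We call $K\in\VV$ {\em
normal at} $Y\in\SSS$ if a.s., for $d|K|$-a.e.\ $t$,
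\begin{equation}
\label{eq:normal}
\Big\langle Y_{t-}-x,\frac{dK}{d|K|}(t)\Big\rangle\le0
\quad\mbox{for all }x\in D_{t-}.
\end{equation}
Taking $x=a-r\frac{dK}{d|K|}(t)$ in (\ref{eq:normal}) shows that
\begin{equation}
\label{eq:ball}
\Big\langle Y_{t-}-a,\frac{dK}{d|K|}(t)\Big\rangle\le-r
\quad\mbox{whenever }B(a,r)\subset D_{t-}.
\end{equation}
Let $\HH^2(\DD)$ be the class of $S\in\SSS^2$ of the form
\begin{equation}
\label{eq:S}
S=S_0+N-V-V',\quad N\in\MM^2,\quad V\in\VV^2,\quad
V'\in\VV\mbox{ normal at }S.
\end{equation}
Thus $\HH^2\subset\HH^2(\DD)$. In the larger class the variation of the
normal part of the drift need not be integrable.

Let $\xi$ be an $\FF_T$-measurable random vector, and let
$f:[0,T]\times\Omega\times\R^m\times H\to\R^m$ be progressively
measurable for fixed $(y,z)$. Our hypotheses, understood to hold a.s.,
are as follows.
\begin{enumerate}
\item[(H1)] $\xi\in L^2$.
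\item[(H2)] $\int_0^T|f(s,0,0)|\,ds\in L^2$.
\item[(H3)] $|f(t,y,z)-f(t,y',z')|\le\mu|y-y'|+\lambda\|z-z'\|$ for
some constants $\mu,\lambda\ge0$ and all $t,y,y',z,z'$.
\item[(H4)] $\Int D_{t-}\neq\emptyset$ for all $t\in(0,T]$, and
$\Int D_{t+}\neq\emptyset$ for all $t\in[0,T)$.
\item[(H5)] There are $S\in\HH^2(\DD)$ and a nonnegative $R\in\SSS^2$
such that
\[
\Pi_{B(S_t,R_t)}(D_t)\subset D_t\quad\mbox{for a.e. }t\in[0,T].
\]
\end{enumerate}
The letter $C$ denotes constants depending only on $\mu,\lambda,T$.

\begin{definition}
A triple $(Y,M,K)\in\SSS\times\MM^2_{loc}\times\VV$ is a {\em solution}
of the RBSDE (\ref{eq1.1}) in $\DD$ if (\ref{eq1.1}) holds, $Y$ is a
selection of $\DD$, and
\begin{equation}
\label{eq:min}
\int_0^T\langle Y_{s-}-X_{s-},dK_s\rangle\le0
\quad\mbox{for every selection $X$ of }\DD.
\end{equation}
\end{definition}

\begin{remark}
\label{rem:hyp}
(a) Condition (H5) holds, with $S\in\HH^2$, in each of these cases:
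\begin{enumerate}[(1)]
\item $\DD$ has a selection $S\in\HH^2$;
\item $D_t\subset B(0,\eta)$ for a.e.\ $t$, for some $\eta\in L^2$;
\item $m=1$ and $\dist(0,D_t)\le\eta$ for a.e.\ $t$, for some
$\eta\in L^2$.
\end{enumerate}
In (1) take $R=0$. In (2) and (3) take $S=0$ and $R_t=E(\eta|\FF_t)$.
For (3), note that the projection onto $[-R_t,R_t]$ maps any interval
meeting $[-R_t,R_t]$ into itself.

(b) Let $\DD$ be adapted and satisfy conditions (ii), (iii) of the
Introduction. Then $\dist(x,D_t)$ is right-continuous, so $\DD$ is a
region, and $D_{t+}=D_t$. With $\delta=\inf_t\dist(A_t,\partial D_t)$
we have $B(A_{t\pm},\delta)\subset D_{t\pm}$. So (H4) holds, and (H5)
holds with $S=A$, $R=0$. If moreover $\xi\in D_T$ and the filtration is
generated by $W$, then by Lemma \ref{lem:lim}(ii) our solutions are
exactly those of \cite{KRS}, with $M=\int_0^\cdot Z_s\,dW_s$.
\end{remark}

We first extract adapted objects from the pathwise condition (H4). For
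deterministic representations related to part (ii) below see \cite{PT}.

\begin{lemma}
\label{lem:sel}
Assume {\rm(H4)}.
\begin{enumerate}[\rm(i)]
\item There are a stationary sequence $\{\gamma_k\}$, processes
$A^k\in\SSS$ and constants $c_k,r_k>0$ such that
$|A^k_0|+|A^k|_T\le c_k$ and $B(A^k_t,r_k)\subset D_t$ for a.e.\
$t<\gamma_k$.
\item There are selections $X^1,X^2,\dots$ such that a.s., for all
$t\in(0,T]$, the set $\{X^j_{t-};\,j\ge1\}$ is dense in $D_{t-}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Enumerate the balls with rational centres and positive rational
radii as $B_j=B(b_j,\varrho_j)$, $j\ge1$. The set
$\{(s,\omega):B_j\subset D_s\}$ is progressive, because it suffices to
test the rational points of $B_j$. So for $\tau\in\TT$,
\[
\theta_j(\tau)=\inf\Big\{t>\tau:\int_\tau^t
\one_{\{B_j\not\subset D_s\}}\,ds>0\Big\}\wedge T
\]
is a stopping time. Put $\tau_0=0$. On $\{\tau_i<T\}$ let $J_i$ be the
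least index $j\notin\{J_0,\dots,J_{i-1}\}$ with
$\theta_j(\tau_i)>\tau_i$, and put $\tau_{i+1}=\theta_{J_i}(\tau_i)$.
On $\{\tau_i=T\}$ put $\tau_{i+1}=T$. The index $J_i$ exists by Lemma
\ref{lem:lim}(i), since $\Int D_{\tau_i+}$ contains infinitely many
$B_j$. It is $\FF_{\tau_i}$-measurable, so $\tau_{i+1}\in\TT$.

We claim that $\{\tau_i\}$ is stationary. Suppose that on a path
satisfying (H4) it increases strictly to some $\tau$. By Lemma
\ref{lem:lim}(i) there are $i_0$ and a ball contained in $D_s$ for
a.e.\ $s\in(\tau_{i_0},\tau)$. Inside this ball choose $B_j$ with
$j\notin\{J_0,\dots,J_{i_0-1}\}$. For $i\ge i_0$ we have
$\theta_j(\tau_i)\ge\tau>\tau_{i+1}$, so $J_i\neq j$. Thus $j$ remains
eligible at every step $i\ge i_0$, which forces $J_i<j$. This is
impossible, because the $J_i$ are distinct.

Define a selection $A$ by $A_t=b_{J_i}$ on $[\tau_i,\tau_{i+1})$ and
$A_T=A_{T-}$. Let $\gamma_k$ be the first $\tau_i<T$ with $J_i>k$, or
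$T$ if there is none, and let $A^k=A\one_{[0,\gamma_k)}$. No index is
used twice, so (i) holds with $c_k=1+2\sum_{j\le k}|b_j|$ and
$r_k=\min_{j\le k}\varrho_j$.

(ii) For $j\ge1$ and $q\in I$ let $X^{j,q}$ equal $b_j$ on
$[q,\theta_j(q))$ and $A$ elsewhere. This is a countable family of
selections. Any rational point of $\Int D_{t-}$ is the centre of some
$B_j\subset\Int D_{t-}$. By Lemma \ref{lem:lim}(i), $\theta_j(q)\ge t$
for $q<t$ close to $t$, and then $X^{j,q}_{t-}=b_j$. Such points are
dense in the convex set $D_{t-}$.
\end{proof}

By (ii), the set $\{(t,\omega):Y_{t-}\in D_{t-}\}$ is predictable for
$Y\in\SSS$. Moreover, if $\tau\in\TT_p$ and $\zeta$ is
$\FF_{\tau-}$-measurable, then so is $\Pi_{D_{\tau-}}(\zeta)$: it is
the limit of a minimizing sequence chosen measurably among the
$X^j_{\tau-}$.

\begin{lemma}
\label{lem:closed}
Assume {\rm(H4)}.
\begin{enumerate}[\rm(i)]
\item If $Y$ is a selection and $K\in\VV$, then {\rm(\ref{eq:min})}
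holds if and only if $K$ is normal at $Y$.
\item Let $K^n\in\VV$ be normal at $Y^n$, let $(Y^n,K^n)\to(Y,K)$ in
$\SSS\times\SSS$, and let $\{|K^n|_T\}$ be bounded in probability. Then
$K\in\VV$ and $K$ is normal at $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sel}(ii), $K$ is normal at $Y$ if and only if a.s.
\begin{equation}
\label{eq:count}
\int_q^{q'}\langle Y_{s-}-X^j_{s-},dK_s\rangle\le0,
\quad j\ge1,\quad q,q'\in I,\ q<q'.
\end{equation}
Normality implies (\ref{eq:min}) by Lemma \ref{lem:lim}(ii).
Conversely, (\ref{eq:min}) for the selection equal to $X^j$ on $[q,q')$
and to $Y$ elsewhere is (\ref{eq:count}). This proves (i).

In (ii) we may assume that the convergence is a.s.\ uniform, so $K$ is
predictable. By Fatou's lemma $\liminf_n|K^n|_T<\infty$ a.s. Fix
$\omega$ and a subsequence with bounded variations. Then
$|K|_T<\infty$. Approximating $Y-X^j$ uniformly by step functions, we
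can pass to the limit in (\ref{eq:count}) written for $(Y^n,K^n)$.
\end{proof}

It is convenient to allow reflection on a part of the time interval
only. Below $\Gamma$ is a predictable subset of $(0,T]\times\Omega$
which either has finite sections or is a stochastic interval
$(0,\gamma]$. We say that
$(Y,M,K)\in\SSS^2\times\MM^2_{loc}\times\VV$ {\em solves}
RBSDE$(\xi,f,\Gamma)$ if (\ref{eq1.1}) holds, $Y_{t-}\in D_{t-}$ on
$\Gamma$, $K$ is normal at $Y$, and $d|K|$ is carried by $\Gamma$. For
such $\Gamma$ the last property is preserved under uniform limits. By
Lemma \ref{lem:closed}(i), the solutions of RBSDE$(\xi,f,(0,T])$ are
exactly the solutions of (\ref{eq1.1}) in $\DD$ with $Y\in\SSS^2$.

The stability and a priori estimates both come from the next lemma.

\begin{lemma}
\label{lem:energy}
Let $U\in\SSS^2$ satisfy $dU_t=-g_t\,dt-dV_t-dL_t+dN_t$, where
$V\in\VV^2$, $L\in\VV$, $N\in\MM^2_{loc}$, and $g$ is progressively
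measurable with $|g_t|\le\mu|U_t|+\lambda\|Z^N_t\|$. Suppose that for
some nonnegative $R\in\SSS^2$ the measure $\langle U_{t-},dL_t\rangle$
is nonpositive on $\{t:|U_{t-}|>R_{t-}\}$. Put
$\Theta=|U_T|^2+|V|_T^2+(R^*_T)^2$. Then
\[
E(U^*_T)^2\le CE\Theta,\qquad
|U_\sigma|^2\le CE(\Theta+U^*_T|V|_T\,|\,\FF_\sigma),\quad\sigma\in\TT.
\]
If $R=0$, then also
$E\langle N\rangle_T-E\int_0^T\langle U_{s-},dL_s\rangle\le CE\Theta$.
\end{lemma}
\begin{proof}
Put $Q=(R^*)^2$, $\Phi=(|U|^2-Q)^+$ and $a=2\mu+2\lambda^2$. Let
$h_t=\one_{\{|U_{t-}|^2>Q_{t-}\}}$, except that for $R=0$ we take
$h=1$. In both cases $h_t\langle U_{t-},dL_t\rangle\le0$, and
$d\Phi\ge h\,d(|U|^2-Q)$ by Remark \ref{rem:gen}(f). Moreover,
\[
2h\langle U,g\rangle\le a\Phi+aQ+\tfrac12h\|Z^N\|^2.
\]
Hence It\^o's formula and (\ref{eq:Z}) give, for $t\le u\le T$,
\begin{align}
\label{eq:ito}
&e^{at}\Phi_t+\int_t^ue^{as}h_s\big(d[U]_s-\tfrac12\,d\langle N\rangle_s
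-2\langle U_{s-},dL_s\rangle\big)\nonumber\\
&\qquad\le e^{au}\Phi_u+C(Q_T+U^*_T|V|_T)
-2\int_t^ue^{as}h_s\langle U_{s-},dN_s\rangle.
\end{align}
By Remark \ref{rem:gen}(e), $[U]-\langle N\rangle$ is a local
martingale plus a nondecreasing process. Take $t=\sigma$ and
$u=\sigma\vee\tau_n$, where $\{\tau_n\}$ localizes the local
martingales involved. Condition on $\FF_\sigma$ and let $n\to\infty$,
using $\Phi\le(U^*_T)^2\in L^1$. We obtain
\begin{equation}
\label{eq:cond}
\Phi_\sigma+E\Big(\int_\sigma^Th_s\big(\tfrac12\,d\langle N\rangle_s
-2\langle U_{s-},dL_s\rangle\big)\,\Big|\,\FF_\sigma\Big)
\le CE(\Theta+U^*_T|V|_T\,|\,\FF_\sigma).
\end{equation}
Since $|U|^2\le\Phi+Q$, the bound for $U_\sigma$ follows.

Next take $u=T$ in (\ref{eq:ito}) and the supremum over $t$. By Davis'
inequality, the expected supremum of the stochastic integral is at most
\[
CE\Big(U^*_T\Big(\int_0^Th_s\,d[N]_s\Big)^{1/2}\Big)
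\le\tfrac14E(U^*_T)^2+CE\int_0^Th_s\,d\langle N\rangle_s.
\]
Together with (\ref{eq:cond}) for $\sigma=0$ this gives
$E(U^*_T)^2\le CE(\Theta+U^*_T|V|_T)$. Young's inequality yields
$E(U^*_T)^2\le CE\Theta$. The last assertion now follows from
(\ref{eq:cond}).
\end{proof}

\begin{proposition}
\label{prop:stab}
Let $(\xi,f)$ and $(\xi',f')$ satisfy {\rm(H1)--(H3)}. Let $(Y,M,K)$
and $(Y',M',K')$ solve {\rm RBSDE}$(\xi,f,\Gamma)$ and
{\rm RBSDE}$(\xi',f',\Gamma')$, respectively. If $\Gamma$ and $\Gamma'$
coincide on $(0,\gamma]$, where $\gamma\in\TT$, then
\[
\|(Y-Y',M-M',K-K')^\gamma\|_{\SSS^2}\le C\Big\||Y_\gamma-Y'_\gamma|
+\int_0^\gamma|f-f'|(s,Y'_s,Z^{M'}_s)\,ds\Big\|_2.
\]
In particular, {\rm RBSDE}$(\xi,f,\Gamma)$ has at most one solution.
\end{proposition}
\begin{proof}
We may assume that the right-hand side is finite. By (\ref{eq:normal}),
$\langle Y_{t-}-Y'_{t-},d(K-K')_t\rangle\le0$ on $(0,\gamma]$. Apply
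Lemma \ref{lem:energy} with $R=0$, $U=(Y-Y')^\gamma$,
$L=(K-K')^\gamma$ and
$V=\int_0^{\cdot\wedge\gamma}(f-f')(s,Y'_s,Z^{M'}_s)\,ds$. This bounds
the first two components. The third is then bounded by means of
(\ref{eq1.1}), (\ref{eq:Z}) and (H3).
\end{proof}

For $S$ as in (\ref{eq:S}) and $R\in\SSS^2$ put
\[
\Xi(S,R)=S^*_T+N^*_T+R^*_T+|V|_T+\int_0^T|f(s,S_s,Z^N_s)|\,ds.
\]
Under (H2) and (H3) this variable belongs to $L^2$.

\begin{proposition}
\label{prop:apriori}
Assume {\rm(H1)--(H4)}. Let $(Y,M,K)$ solve {\rm RBSDE}$(\xi,f,\Gamma)$
and let $\gamma\in\TT$.
\begin{enumerate}[\rm(i)]
\item Assume {\rm(H5)}, and suppose that $(0,\gamma]\subset\Gamma$ or
that $V'=0$ in {\rm(\ref{eq:S})}. Let $\zeta\in L^2$ satisfy
$\zeta\ge|Y_\gamma|+\Xi(S,R)$. Then for all stopping times
$\sigma\le\gamma$ and all $F\in\FF_\sigma$,
\[
\|Y^*_\gamma\|_2\le C\|\zeta\|_2,\qquad
E\one_F|Y_\sigma|^2\le C\|\zeta\|_2\|\one_F\zeta\|_2.
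\]
If $R=0$, then also $\|M^*_\gamma\|_2+\|K^*_\gamma\|_2\le C\|\zeta\|_2$.
\item If $A\in\HH^2$, $r>0$ and $B(A_{t-},r)\subset D_{t-}$ on
$(0,\gamma]$, then $rE|K|_\gamma\le CE(|Y_\gamma|^2+\Xi(A,0)^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By (H5), each process $\Pi_{B(S,R)}(X^j)$ is a selection. Taking
left limits and using Lemma \ref{lem:sel}(ii), we get
$\Pi_{B(S_{t-},R_{t-})}(D_{t-})\subset D_{t-}$ for all $t$. Thus on
$\Gamma$ we may take $x=\Pi_{B(S_{t-},R_{t-})}(Y_{t-})$ in
(\ref{eq:normal}). If $|Y_{t-}-S_{t-}|>R_{t-}$, then $Y_{t-}-x$ is a
positive multiple of $Y_{t-}-S_{t-}$. Hence
$\langle Y_{t-}-S_{t-},dK_t\rangle\le0$ at such times. Also
$\langle Y_{t-}-S_{t-},dV'_t\rangle\ge0$ on $(0,\gamma]$, because
either $V'=0$ or $Y_{t-}\in D_{t-}$ there.

So Lemma \ref{lem:energy} applies to $U=(Y-S)^\gamma$. The roles of
$N,V,L$ are played by $M-N$, $\int_0^\cdot f(s,S_s,Z^N_s)\,ds-V$ and
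$K-V'$, all stopped at $\gamma$. Here $\Theta\le3\zeta^2$, and the
first two estimates follow, the second by the Cauchy--Schwarz
inequality. If $R=0$, the lemma also bounds $(M-N)^\gamma$, and then
(\ref{eq1.1}) bounds $K^\gamma$.

(ii) By (\ref{eq:ball}),
$\langle Y_{t-}-A_{t-},dK_t\rangle\le-r\,d|K|_t$ on $(0,\gamma]$. Apply
the last assertion of Lemma \ref{lem:energy} to $U=(Y-A)^\gamma$ and
$L=K^\gamma$.
\end{proof}

\section{Existence and uniqueness of solutions}
\label{sec3}

We begin with regions for which there are $A\in\SSS$ and constants
$c,r>0$ such that
\begin{equation}
\label{eq:B}
|A_0|+|A|_T\le c,\qquad B(A_t,r)\subset D_t\quad\mbox{for a.e. }t.
\end{equation}
Then $B(A_{t\pm},r)\subset D_{t\pm}$, so (H4) holds. The general case
will be reduced to this one by Lemma \ref{lem:sel}(i).

Let $\AAA$ be the family of nonempty finite subsets of $\TT_p$,
directed by inclusion. For $\alpha\in\AAA$ let $\Gamma_\alpha$ be the
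union of the graphs of its elements, and let $\tau_1\le\dots\le\tau_n$
be their pathwise increasing rearrangement. The $\tau_i$ are obtained
by taking minima and maxima, so they belong to $\TT_p$. Put
$\GG_i=\FF_{\tau_i-}$ and $\eta_{n+1}=\xi$, and for $i=n,\dots,1$
define
\[
\eta_i=\Pi_{D_{\tau_i-}}\big(E(\eta_{i+1}|\GG_i)\big),\qquad
\kappa_i=\eta_i-E(\eta_{i+1}|\GG_i).
\]
Finally, put
\begin{equation}
\label{eq:scheme}
K^\alpha=\sum_{i=1}^n\kappa_i\one_{[\tau_i,T]},\quad
Y^\alpha_t=E(\xi+K^\alpha_T|\FF_t)-K^\alpha_t,\quad
M^\alpha=Y^\alpha-Y^\alpha_0+K^\alpha.
\end{equation}

\begin{proposition}
\label{prop:scheme}
Assume {\rm(\ref{eq:B})} and $|\xi|\le c$. Then
$(Y^\alpha,M^\alpha,K^\alpha)$ solves
{\rm RBSDE}$(\xi,0,\Gamma_\alpha)$, and
\[
\sup_{t\le T}|Y^\alpha_t|\le4c,\qquad
\big\||K^\alpha|_T\big\|_2\le c_*:=10c^2/r.
\]
\end{proposition}
\begin{proof}
Put $a_i=A_{\tau_i-}$ and $a_{n+1}=A_T$. Since $a_i\in D_{\tau_i-}$, we
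have $|\eta_i-a_i|\le E(|\eta_{i+1}-a_i|\,|\,\GG_i)$. By backward
induction,
\[
|\eta_i-a_i|\le E\Big(|\xi-A_T|+\sum_{l=i}^n|a_{l+1}-a_l|\,\Big|\,
\GG_i\Big)\le3c,\qquad
\eta_i=E\Big(\xi+\sum_{l\ge i}\kappa_l\,\Big|\,\GG_i\Big).
\]
In particular $|\eta_i|\le4c$. Set $\tau_0=0$ and $\tau_{n+1}=\infty$.
By Remark \ref{rem:gen}(a), $Y^\alpha_t=E(\eta_i|\FF_t)$ on
$\{\tau_{i-1}\le t<\tau_i\}$, which gives the first bound.

By the same remark, the event $F=\{\tau_i=\tau_{i+1}\}$ and the
variable $\eta_{i+1}\one_F$ are $\GG_i$-measurable. So $\kappa_i=0$ on
$F$. It follows that $K^\alpha_{\tau_i-}=\sum_{l<i}\kappa_l$, and
Remark \ref{rem:gen}(b) gives $Y^\alpha_{\tau_i-}=\eta_i\in
D_{\tau_i-}$. The process $K^\alpha$ is predictable, and
$\langle\eta_i-x,\kappa_i\rangle\le0$ for $x\in D_{\tau_i-}$. Hence the
triple solves RBSDE$(\xi,0,\Gamma_\alpha)$.

By (\ref{eq:ball}), $\langle\eta_i-a_i,\kappa_i\rangle\le-r|\kappa_i|$.
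Therefore
\begin{align*}
|\eta_i-a_i|^2+2r|\kappa_i|&\le|\eta_i-a_i-\kappa_i|^2
\le E(|\eta_{i+1}-a_i|^2\,|\,\GG_i)\\
&\le E\big(|\eta_{i+1}-a_{i+1}|^2+10c|a_{i+1}-a_i|\,\big|\,\GG_i\big).
\end{align*}
Summing gives $E(\sum_{l\ge i}|\kappa_l|\,|\,\GG_i)\le7c^2/r$. Thus
\[
E|K^\alpha|_T^2\le2E\sum_i|\kappa_i|\sum_{l\ge i}|\kappa_l|
\le2(7c^2/r)^2\le c_*^2.\qedhere
\]
\end{proof}

The next lemma takes the place of time regularity of $\DD$. It shows
that once we have projected onto $D_{\tau-}$, the scheme hardly moves
just before $\tau$, whatever the other elements of $\alpha$ are.

\begin{lemma}
\label{lem:equi}
Assume {\rm(\ref{eq:B})} and $|\xi|\le c$. Let $\tau\in\TT_p$ and
$\sigma_k\in\TT$ be such that a.s.\ $\sigma_k\to\tau$ and
$\sigma_k<\tau$ for large $k$. Then
\[
\lim_{k\to\infty}\,\sup_{\alpha\ni\tau}
E|K^\alpha_{\tau-}-K^\alpha_{\sigma_k}|=0.
\]
\end{lemma}
\begin{proof}
Fix $k$ and $\alpha\ni\tau$, and omit the superscript $\alpha$. Put
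$\ell_i=\kappa_i\one_{\{\sigma_k<\tau_i<\tau\}}$. By Remark
\ref{rem:gen}(a), $\ell_i$ is measurable with respect to both
$\FF_{\tau_i-}$ and $\FF_{\tau-}$. Hence
$E\langle\ell_i,M_{\tau-}-M_{\tau_i-}\rangle=0$ by Remark
\ref{rem:gen}(b). On $\{\ell_i\neq0\}$ we have
\[
\sum_{l\ge i}\ell_l=K_{\tau-}-K_{\tau_i-}
=Y_{\tau_i-}-Y_{\tau-}+M_{\tau-}-M_{\tau_i-}.
\]
Using (\ref{eq:normal}) with $x=\Pi_{D_{\tau_i-}}(Y_{\tau-})$ in the
last step, we get
\begin{align}
\label{eq:equi}
E\one_{\{\sigma_k<\tau\}}|K_{\tau-}-K_{\sigma_k}|^2
&\le2E\sum_i\Big\langle\ell_i,\sum_{l\ge i}\ell_l\Big\rangle
=2E\sum_i\langle\ell_i,Y_{\tau_i-}-Y_{\tau-}\rangle\nonumber\\
&\le2E\sum_i|\ell_i|\dist(Y_{\tau-},D_{\tau_i-}).
\end{align}
We bound these distances independently of $\alpha$. With $X^j$ from
Lemma \ref{lem:sel} and $\sup\emptyset=0$, put
\begin{align*}
\varepsilon_p&=\sup\Big\{\min_{j\le p}|X^l_{\tau-}-X^j_{\tau-}|:\
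l\ge1,\ |X^l_{\tau-}|<5c\Big\},\\
\delta_k&=5c\wedge\inf_{p\ge1}\Big(\varepsilon_p+\max_{j\le p}
\sup_{\sigma_k<t<\tau}|X^j_t-X^j_{\tau-}|\Big).
\end{align*}
Bounded subsets of $\R^m$ are totally bounded, so $\varepsilon_p\to0$.
Consequently $\delta_k\to0$ a.s.\ and in $L^2$.

Since $\tau\in\alpha$, the point $Y_{\tau-}$ lies in
$D_{\tau-}\cap B(0,4c)$. It is therefore within $\varepsilon_p$ of one
of $X^1_{\tau-},\dots,X^p_{\tau-}$. The points $X^j_{\tau_i-}$ and
$A_{\tau_i-}$ belong to $D_{\tau_i-}$, so
$\dist(Y_{\tau-},D_{\tau_i-})\le\delta_k$ on
$\{\sigma_k<\tau_i<\tau\}$. Now (\ref{eq:equi}) and Proposition
\ref{prop:scheme} give
\[
E|K_{\tau-}-K_{\sigma_k}|\le(2c_*\|\delta_k\|_2)^{1/2}
+c_*P(\sigma_k\ge\tau)^{1/2}.
\]
The right-hand side does not depend on $\alpha$ and tends to $0$.
\end{proof}

\begin{proposition}
\label{prop:core}
Assume {\rm(\ref{eq:B})} and $|\xi|\le c$. Then
{\rm RBSDE}$(\xi,0,(0,T])$ has a solution $(Y,M,K)$, and the net
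$(Y^\alpha,M^\alpha,K^\alpha)_{\alpha\in\AAA}$ converges to it in
$\SSS^2$.
\end{proposition}
\begin{proof}
Let $\UU$ be any ultrafilter on $\AAA$ that contains all the sets
$\{\alpha:\alpha\supset\alpha_0\}$, $\alpha_0\in\AAA$. Every bounded
family in $L^2$ indexed by $\AAA$ has a weak limit along $\UU$. In
Steps 1--3 all limits in $\alpha$ are taken along $\UU$.

{\em Step 1. Construction of a weak limit.} Let
$K^\alpha=K^{\alpha,+}-K^{\alpha,-}$ be the coordinatewise Jordan
decomposition. For $q\in I$ let $\hat K^\pm_q$ be the weak limit of
$K^{\alpha,\pm}_q$, and put $\hat K=\hat K^+-\hat K^-$. The variables
$\hat K^\pm_q$ are $\FF_q$-measurable, and a.s.\ their coordinates are
nonnegative and nondecreasing in $q$. Define
\[
\tilde K_t=\lim_{I\ni q\to t,\ q>t}\hat K_q\quad(t<T),\qquad
\tilde K_T=\hat K_T,\qquad
Y_t=E(\xi+\tilde K_T|\FF_t)-\tilde K_t.
\]
Then $\tilde K\in\SSS$ and $|\tilde K_0|+|\tilde K|_T\in L^2$. By
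Remark \ref{rem:gen}(d) we can write $Y=Y_0+M-K$ with $M\in\MM^2$ and
$K\in\VV^2$. Clearly $Y_T=\xi$.

Fix $\tau\in\TT_p$. Take stopping times smaller than $\tau$ that
converge to $\tau$, round them up to sufficiently fine dyadic grids and
truncate at $T$. This produces $\sigma_k\in\TT$, each with finitely
many values in $I$, such that $\sigma_k\to\tau$ and
$P(\sigma_k\ge\tau)\le2^{-k}$. By the Borel--Cantelli lemma, Lemma
\ref{lem:equi} applies. For fixed $k$ we have
$K^\alpha_{\sigma_k}\to\hat K_{\sigma_k}$ weakly. As $k\to\infty$,
$\hat K_{\sigma_k}\to\tilde K_{\tau-}$ a.s.\ and, by domination, in
$L^1$. Testing against bounded random vectors and using Lemma
\ref{lem:equi}, we find that the weak limit of $K^\alpha_{\tau-}$ is
$\tilde K_{\tau-}$. Consequently,
\begin{equation}
\label{eq:weak}
Y^\alpha_{\tau-}=E(\xi+K^\alpha_T|\FF_{\tau-})-K^\alpha_{\tau-}
\longrightarrow Y_{\tau-}\quad\mbox{weakly in }L^2.
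\end{equation}
The random vectors with values in $D_{\tau-}\cap B(0,4c)$ form a closed
convex subset of $L^2$. It contains $Y^\alpha_{\tau-}$ whenever
$\tau\in\alpha$, so it contains $Y_{\tau-}$. Since $\tau\in\TT_p$ was
arbitrary, Remark \ref{rem:gen}(c) shows that $Y$ is a selection of
$\DD$ and $Y^*_T\le4c$.

{\em Step 2. Convergence against predictable measures.} Write
$\bar Y=Y^\alpha-Y$, $\bar M=M^\alpha-M$ and $\bar K=K^\alpha-K$. We
claim that
\begin{equation}
\label{eq:Lambda}
\Lambda_\alpha(V):=E\int_0^T\langle\bar Y_{t-},dV_t\rangle
\longrightarrow0\quad\mbox{for every }V\in\VV^1.
\end{equation}
We have $|\Lambda_\alpha(V)|\le8cE|V|_T$. Approximating $V$ by
$\int_0^\cdot\one_{\{|V|_s\le n\}}\,dV_s$, we may therefore assume that
$V\in\VV^2$. Since $\bar Y_t=E(\bar K_T|\FF_t)-\bar K_t$, Remark
\ref{rem:gen}(b) and Fubini's theorem give
\[
\Lambda_\alpha(V)=E\int_0^T\langle\bar K_T-\bar K_{t-},dV_t\rangle
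=E\int_0^T\langle V_t,d\bar K_t\rangle.
\]
Thus $|\Lambda_\alpha(V)|\le(c_*+\||K|_T\|_2)\|V\|_{\SSS^2}$ for all
$\alpha$. By (\ref{eq:weak}), the claim holds for
$V=\chi\one_{[\tau,T]}$ with $\tau\in\TT_p$ and
$\chi\in L^2(\FF_{\tau-})$. It remains to approximate $V$ in $\SSS^2$
by finite sums of such processes.

Given $\varepsilon>0$, put $\rho_0=0$ and
$\rho_i=\inf\{t>\rho_{i-1}:|V_t-V_{\rho_{i-1}}|\ge\varepsilon\}\wedge
T$. This sequence is stationary, and $\rho_i\in\TT_p$ for $i\ge1$ by
Remark \ref{rem:gen}(c). The process
$V^n=\sum_{i=1}^n(V_{\rho_i}-V_{\rho_{i-1}})\one_{[\rho_i,T]}$ has the
required form, and
$(V-V^n)^*_T\le\varepsilon+2V^*_T\one_{\{\rho_n<T\}}$. This proves
(\ref{eq:Lambda}).

{\em Step 3. Strong convergence.} Since $Y$ is a selection and
$K^\alpha$ is normal at $Y^\alpha$, we have
$\langle\bar Y_{t-},dK^\alpha_t\rangle\le0$. Put
$G_t=-2\int_0^t\langle\bar Y_{s-},dK_s\rangle$, so that $G\in\VV^2$. As
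$\bar Y_T=0$, It\^o's formula and Remark \ref{rem:gen}(e) yield
\begin{equation}
\label{eq:G}
|\bar Y_t|^2\le E(G_T|\FF_t)-G_t,\quad t\in[0,T],\qquad
E\langle\bar M\rangle_T\le EG_T.
\end{equation}
Take left limits in the first inequality and integrate against $d|K|$.
By Remark \ref{rem:gen}(b),
\begin{align*}
E\int_0^T|\bar Y_{t-}|^2\,d|K|_t&\le E\int_0^T(G_T-G_{t-})\,d|K|_t\\
&=E\int_0^T|K|_t\,dG_t
=-2\Lambda_\alpha\Big(\int_0^\cdot|K|_s\,dK_s\Big).
\end{align*}
The process $\int_0^\cdot|K|_s\,dK_s$ belongs to $\VV^1$ and does not
depend on $\alpha$. So the right-hand side tends to $0$ by
(\ref{eq:Lambda}), and $E|G|_T\to0$ by the Cauchy--Schwarz inequality.
By (\ref{eq:G}) and Doob's maximal inequality,
$P((\bar Y^*_T)^2>\varepsilon)\le\varepsilon^{-1}E|G|_T\to0$. Since
$\bar Y$ is bounded by $8c$, it tends to $0$ in $\SSS^2$. So does
$\bar M$, by (\ref{eq:G}), and hence so does
$\bar K=\bar Y_0-\bar Y+\bar M$.

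{\em Step 4. Conclusion.} By Step 3 some sequence of the triples
(\ref{eq:scheme}) converges to $(Y,M,K)$ in $\SSS^2$. Lemma
\ref{lem:closed}(ii) shows that $K$ is normal at $Y$, so $(Y,M,K)$
solves RBSDE$(\xi,0,(0,T])$. By Proposition \ref{prop:stab} this triple
does not depend on $\UU$. Hence the net itself converges.
\end{proof}

\begin{proposition}
\label{prop:data}
Assume {\rm(H1)--(H3)} and {\rm(\ref{eq:B})}. Then each of the problems
{\rm RBSDE}$(\xi,f,(0,T])$ and {\rm RBSDE}$(\xi,f,\Gamma_\alpha)$,
$\alpha\in\AAA$, has a solution with all components in $\SSS^2$. The
solutions of the latter converge in $\SSS^2$, along $\AAA$, to the
solution of the former.
\end{proposition}
\begin{proof}
Let $\Gamma$ stand for $(0,T]$ or $\Gamma_\alpha$.

{\em Step 1.} Let $f(t,y,z)=g_t$. Suppose first that $\xi$ and $g$ are
bounded, and put $\phi_t=\int_0^tg_s\,ds$. A triple $(Y,M,K)$ solves
RBSDE$(\xi,g,\Gamma)$ if and only if $(Y+\phi,M,K)$ solves
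RBSDE$(\xi+\phi_T,0,\Gamma)$ for the region $\{D_t+\phi_t\}$. That
region satisfies (\ref{eq:B}) with $A+\phi$ and a larger $c$. So the
assertions follow from Propositions \ref{prop:scheme} and
\ref{prop:core}.

For general $\xi,g$ consider the solutions $(Y^n,M^n,K^n)$ with data
$\Pi_{B(0,n)}(\xi)$ and $\Pi_{B(0,n)}(g)$. By Proposition
\ref{prop:stab} they converge in $\SSS^2$, uniformly in $\Gamma$. By
Proposition \ref{prop:apriori}(ii), $\sup_nE|K^n|_T<\infty$. Hence the
limit solves RBSDE$(\xi,g,\Gamma)$ by Lemma \ref{lem:closed}(ii).
Convergence along $\AAA$ is preserved because of the uniformity in
$\Gamma$.

{\em Step 2.} Now let $f$ be general. Consider the progressively
measurable $g$ with $g-f(\cdot,0,0)\in L^2(dt\otimes P)$. They form a
complete metric space under
$d_\beta(g,g')^2=E\int_0^Te^{\beta t}|g_t-g'_t|^2\,dt$. Let
$(Y^g,M^g,K^g)$ solve RBSDE$(\xi,g,\Gamma)$. Then
$\Psi(g)=f(\cdot,Y^g,Z^{M^g})$ belongs to the same space. Denoting by a
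bar the differences corresponding to $g$ and $g'$, we have
$\langle\bar Y_{t-},d\bar K_t\rangle\le0$. It\^o's formula, Remark
\ref{rem:gen}(e) and (\ref{eq:Z}) give
\begin{align*}
E\int_0^Te^{\beta t}\big(\beta|\bar Y_t|^2+\|Z^{\bar M}_t\|^2\big)\,dt
&\le2E\int_0^Te^{\beta t}\langle\bar Y_t,\bar g_t\rangle\,dt\\
&\le\frac\beta2E\int_0^Te^{\beta t}|\bar Y_t|^2\,dt
+\frac2\beta d_\beta(g,g')^2.
\end{align*}
For $\beta\ge2$ it follows that $d_\beta(\Psi(g),\Psi(g'))^2\le
4\beta^{-1}(\mu^2+\lambda^2)d_\beta(g,g')^2$. So $\Psi$ is a
contraction for large $\beta$, and its fixed point gives a solution of
RBSDE$(\xi,f,\Gamma)$.

Let $(Y,M,K)$ be the solution for $\Gamma=(0,T]$ and let
$g=f(\cdot,Y,Z^M)$. By Step 1 the solutions
$(\tilde Y^\alpha,\tilde M^\alpha,\tilde K^\alpha)$ of
RBSDE$(\xi,g,\Gamma_\alpha)$ converge to $(Y,M,K)$. By Proposition
\ref{prop:stab}, their distance from the solutions of
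RBSDE$(\xi,f,\Gamma_\alpha)$ is at most
\[
C\Big\|\int_0^T|f(s,\tilde Y^\alpha_s,Z^{\tilde M^\alpha}_s)
-f(s,Y_s,Z^M_s)|\,ds\Big\|_2,
\]
which tends to $0$ by (H3) and (\ref{eq:Z}).
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Assume {\rm(H1)--(H5)}. Then the RBSDE {\rm(\ref{eq1.1})} in $\DD$ has
exactly one solution $(Y,M,K)$ with $Y\in\SSS^2$, and
\[
\|Y\|_{\SSS^2}\le C\big(\|\xi\|_2+\|\Xi(S,R)\|_2\big).
\]
If {\rm(H5)} holds with $R=0$, then $\|M\|_{\SSS^2}$ and
$\|K\|_{\SSS^2}$ satisfy the same bound. In that case
$E\int_0^T\|Z^M_s\|^2\,ds<\infty$.
\end{theorem}
\begin{proof}
Uniqueness is contained in Proposition \ref{prop:stab}.

{\em Step 1.} Take $\gamma_k,A^k,r_k$ from Lemma \ref{lem:sel}(i). Put
$f_k=f\one_{[0,\gamma_k]}$, and define a region $\DD^k$ by $D^k_t=D_t$
for $t<\gamma_k$ and $D^k_t=\R^m$ for $t\ge\gamma_k$. It satisfies
(\ref{eq:B}) with $A^k$. Proposition \ref{prop:data} gives a solution
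$\Upsilon^k=(Y^k,M^k,K^k)$ in $\DD^k$ with data $\xi,f_k$. We have
$D^k_{t-}=D_{t-}$ for $t\le\gamma_k$ and $D^k_{t-}=\R^m$ for
$t>\gamma_k$. So, in terms of $\DD$, the triple $\Upsilon^k$ solves
RBSDE$(\xi,f_k,(0,\gamma_k])$. In particular
$Y^k_{\gamma_k}=E(\xi|\FF_{\gamma_k})$. Put
\[
\zeta=\sup_{t\le T}|E(\xi|\FF_t)|+\Xi(S,R),\qquad
\epsilon_k=\|\zeta\|_2\,\|\one_{\{\gamma_k<T\}}\zeta\|_2.
\]
Then $\zeta\in L^2$ and $\epsilon_k\to0$. Proposition
\ref{prop:apriori}(i), applied to $\Upsilon^l$ with $\gamma=\gamma_l$
and $\sigma=\gamma_k$, gives
\begin{equation}
\label{eq:unif}
\|(Y^l)^*_{\gamma_l}\|_2\le C\|\zeta\|_2,\qquad
E\one_{\{\gamma_k<T\}}|Y^l_{\gamma_k}|^2\le C\epsilon_k,\quad l\ge k.
\end{equation}
On $\{\gamma_k=T\}$ both $Y^l_{\gamma_k}$ and $Y^k_{\gamma_k}$ equal
$\xi$. Hence, by Proposition \ref{prop:stab},
\begin{equation}
\label{eq:cauchy}
\|(\Upsilon^l-\Upsilon^k)^{\gamma_k}\|^2_{\SSS^2}
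\le CE|Y^l_{\gamma_k}-Y^k_{\gamma_k}|^2\le C\epsilon_k,\quad l\ge k.
\end{equation}

{\em Step 2.} The sequence $\{\gamma_k\}$ is stationary. So by
(\ref{eq:cauchy}) there is an adapted c\`adl\`ag triple
$\Upsilon=(Y,M,K)$ such that
$(\Upsilon^l)^{\gamma_k}\to\Upsilon^{\gamma_k}$ in $\SSS^2$ for every
$k$. In particular $\Upsilon^l\to\Upsilon$ in $\SSS$ and
$M\in\MM^2_{loc}$. By (\ref{eq:Z}),
$\int_0^T\|Z^{M^l}_s-Z^M_s\|^2\,ds\to0$ in probability. Thus
(\ref{eq1.1}) holds. Since the sets $D_{t-}$ are closed, $Y$ is a
selection.

Proposition \ref{prop:apriori}(ii) with $A=A^k$ and $\gamma=\gamma_k$,
together with (\ref{eq:unif}), shows that
$\sup_{l\ge k}E|K^l|_{\gamma_k}<\infty$ for every $k$. As
$P(\gamma_k<T)\to0$, the sequence $\{|K^l|_T\}$ is bounded in
probability. By Lemma \ref{lem:closed}, $K\in\VV$ and (\ref{eq:min})
holds.

The bound for $Y$ follows from (\ref{eq:unif}), Fatou's lemma and
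Doob's inequality. If $R=0$, the bounds for $M$ and $K$ follow in the
same way from the last assertion of Proposition \ref{prop:apriori}(i).
\end{proof}

\begin{corollary}
\label{cor:iff}
Under {\rm(H4)} the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\DD$ has a selection in $\HH^2(\DD)$.
\item For every pair $(\xi,f)$ satisfying {\rm(H1)--(H3)} there is a
solution of {\rm(\ref{eq1.1})} in $\DD$ with $Y,M,K\in\SSS^2$.
\item Such a solution exists for at least one pair $(\xi,f)$ satisfying
{\rm(H1)--(H3)}.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (a) is (H5) with $R=0$, so it implies (b). Clearly (b)
implies (c). If (c) holds, then $S=Y$ has the form (\ref{eq:S}) with
$N=M$, $V=\int_0^\cdot f(s,Y_s,Z^M_s)\,ds$ and $V'=K$.
\end{proof}

For $m=1$, Remark \ref{rem:hyp}(a) shows that any selection in $\SSS^2$
yields (H5). So in that case (H5) is also necessary for the existence
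of a solution with $Y\in\SSS^2$. In higher dimensions even a bounded
interior selection does not guarantee existence.

\begin{example}
\label{ex:growth}
Let $m=2$, $T=2$, $f=0$, $\xi=(1,0)$, and let the filtration be
generated by a Wiener process. Choose an $\FF_1$-measurable variable
$\vartheta\notin L^2$ with values in $\{2\pi,4\pi,\dots\}$. Put
$e(\theta)=(\cos\theta,\sin\theta)$ and $\theta_t=(2-t)\vartheta$.
Define a continuous adapted process by $e_t=(1,0)$ for $t\le1$ and
$e_t=e(\theta_t)$ for $t\ge1$.

(a) The half-planes $D_t=\{x:\langle x,e_t\rangle\ge1\}$ move
continuously and contain $B(2e_t,1)$. Nevertheless there is no solution
with $Y\in\SSS^2$. To see this, consider on $[1,2]$ the involute of the
circle, $y_t=e(\theta_t)-\theta_te'(\theta_t)$. It satisfies
\[
y_2=\xi,\qquad\langle y_t,e_t\rangle=1,\qquad
dy_t=-\vartheta\theta_te_t\,dt.
\]
For any solution we have $\langle Y_{t-}-y_t,dK_t\rangle\le0$ and
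$\langle Y_t-y_t,e_t\rangle\ge0$. So by It\^o's formula $|Y-y|^2$ has
nonnegative drift on $[1,2]$. If $Y\in\SSS^2$, then for every $n$ the
process $\one_{\{\vartheta\le n\}}|Y-y|^2$ is a submartingale on
$[1,2]$ which vanishes at $2$. Hence
$Y_1=y_1=(1,-\vartheta)\notin L^2$, a contradiction.

(b) The smaller region $D_t=B(2e_t,1)$ is bounded, so Theorem
\ref{thm:main} applies to it. It has no selection in $\HH^2$. Indeed,
the first coordinate $S^1$ of a selection is alternately $\ge1$ and
$\le-1$ at the $\FF_1$-measurable times $t\ge1$ with
$\theta_t=\vartheta,\vartheta-\pi,\dots,\pi$. So for some predictable
$h$ with $|h|\le1$ we have
$\int_0^2h_t\,dS^1_t\ge2(\vartheta/\pi-1)$, which is not in $L^2$.

Still, the conditions of Corollary \ref{cor:iff} hold for this region.
For each value of $\vartheta$ solve the deterministic problem on
$[1,2]$, and put $Y_t=E(Y_1|\FF_t)$ for $t\le1$. This gives a solution
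with bounded $Y,M,K$. Thus $\HH^2(\DD)$ cannot be replaced by $\HH^2$
in the corollary.
\end{example}

\begin{example}
\label{ex:interior}
Condition (H4) cannot be omitted. Take the trivial filtration, $T=1$
and $f=0$, and identify $\R^2$ with $\mathbb C$. For $k\ge2$ put
$\varphi_k=(-1)^k/k$ and
\[
G_k=\{\rho e^{is\varphi_k}:\ 0\le\rho\le1,\ 1\le s\le2\}.
\]
Let $D_t=G_k$ for $t\in[\frac1k,\frac1{k-1})$, $D_1=G_2$ and
$D_0=[0,1]$. This region is bounded and c\`adl\`ag, and it contains
$0$. Among its one-sided limits only $D_{0+}$ has empty interior.

Let $\xi=y_2=e^{i\varphi_2}$ and $y_{k+1}=\Pi_{G_{k+1}}(y_k)$. With
$\psi_k=\frac1k+\frac1{k+1}$ we have
\[
y_k=\rho_ke^{i\varphi_k},\qquad\rho_{k+1}=\rho_k\cos\psi_k,\qquad
|y_{k+1}-y_k|=\rho_k\sin\psi_k.
\]
By uniqueness on the intervals $[\varepsilon,1]$, any solution has
$Y=y_k$ on $[\frac1k,\frac1{k-1})$. Since $\sum\psi_k^2<\infty$, we have
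$\inf_k\rho_k>0$. Hence $|K|_1\ge\sum_k\rho_k\sin\psi_k=\infty$, and no
solution exists.
\end{example}

\section{Approximation of solutions by discrete reflection and by
penalization}
\label{sec4}

Let $(Y^\alpha,M^\alpha,K^\alpha)$ solve RBSDE$(\xi,f,\Gamma_\alpha)$.
Between the times in $\alpha$ it follows the equation without
reflection. For $\tau\in\alpha$, taking predictable projections of the
jumps in (\ref{eq1.1}) gives
$\Delta K^\alpha_\tau=Y^\alpha_{\tau-}-E(Y^\alpha_\tau|\FF_{\tau-})$.
So (\ref{eq:normal}) means that
\[
Y^\alpha_{\tau-}=\Pi_{D_{\tau-}}\big(E(Y^\alpha_\tau|\FF_{\tau-})\big),
\quad\tau\in\alpha.
\]
This scheme converges in all three cases of Remark \ref{rem:hyp}(a).

\begin{theorem}
\label{thm:approx}
Assume {\rm(H1)--(H5)} with $S\in\HH^2$, and let $(Y,M,K)$ be the
solution from Theorem \ref{thm:main}. Then
{\rm RBSDE}$(\xi,f,\Gamma_\alpha)$ has a unique solution for each
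$\alpha\in\AAA$, and along $\AAA$,
\[
(Y^\alpha,M^\alpha,K^\alpha)\to(Y,M,K)\ \mbox{ in }\SSS,\qquad
\int_0^T\|Z^{M^\alpha}_s-Z^M_s\|^2\,ds\to0\ \mbox{ in probability}.
\]
In particular, there are $\alpha_1\subset\alpha_2\subset\dots$ in
$\AAA$ such that this convergence holds along every sequence
$\alpha'_n\supset\alpha_n$.
\end{theorem}
\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:main}.
Proposition \ref{prop:data}, applied to $\DD^k$, gives solutions
$\Upsilon^{\alpha,k}$ of
RBSDE$(\xi,f_k,\Gamma_\alpha\cap(0,\gamma_k])$ which converge to
$\Upsilon^k$ in $\SSS^2$ along $\AAA$. Since now $V'=0$, Proposition
\ref{prop:apriori}(i) applies to them. Hence (\ref{eq:unif}) and
(\ref{eq:cauchy}) hold for $\{\Upsilon^{\alpha,k}\}_{k\ge1}$ with the
same $\zeta$ and $\epsilon_k$.

Step 2 of that proof, with the constraint imposed on $\Gamma_\alpha$
only, shows that $\Upsilon^{\alpha,k}$ converges as $k\to\infty$ to a
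solution $\Upsilon^\alpha$ of RBSDE$(\xi,f,\Gamma_\alpha)$. It is
unique by Proposition \ref{prop:stab}. Letting $l\to\infty$ in both
versions of (\ref{eq:cauchy}) and using the triangle inequality, we get
\[
\limsup_{\alpha\in\AAA}\|(\Upsilon^\alpha-\Upsilon)^{\gamma_k}\|_{\SSS^2}
\le2(C\epsilon_k)^{1/2},\quad k\ge1.
\]
Since $\epsilon_k\to0$ and $P(\gamma_k<T)\to0$, this and (\ref{eq:Z})
give the asserted convergence. The last statement holds because both
modes of convergence are metrizable.
\end{proof}

For scalar measurable barriers the solution is obtained in \cite{PX} by
penalization, and for c\`adl\`ag regions a modified penalization is
shown to converge in \cite{KRS}. We finish by showing that the usual
penalization may diverge in the plane, even for a deterministic region
that lacks a left limit at just one point.

\begin{example}
\label{ex:pen}
Take the trivial filtration, $T=1$, $f=0$ and $\xi=(1,2)$. Let
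$G_k=\{x:x_2\le0\}$ for even $k$ and $G_k=\{x:x_1+x_2\le0\}$ for odd
$k$. Put $u_k=4^{-k^2}$ for $k\ge0$, and let $D_t=G_k$ when
$u_{k+1}<1-t\le u_k$, with $D_1=\R^2$. Condition (\ref{eq:B}) holds,
and $D_{1-}=G_0\cap G_1$. Since $\xi=(0,1)+(1,1)$, its projection onto
$D_{1-}$ is $0$. So the solution of the RBSDE is $Y=0$ on $[0,1)$.

Consider the penalized equations
\[
Y^n_t=\xi-n\int_t^1\big(Y^n_s-\Pi_{D_s}(Y^n_s)\big)\,ds.
\]
As $t$ decreases, the distance from $Y^n_t$ to any point of
$G_0\cap G_1$ does not increase. In particular the speed of $Y^n$ is at
most $n|\xi|$. Over an interval of length $v$ on which $D_t=G_k$, the
backward flow is the $1$-Lipschitz map
$y\mapsto\Pi_{G_k}(y)+e^{-nv}(y-\Pi_{G_k}(y))$.

Let $n_k=2^{k^2+(k+1)^2}$. Then $n_ku_{k+1}\to0$, while
$n_k(u_k-u_{k+1})$ and $n_k(u_{k-1}-u_k)$ tend to infinity. Therefore
\[
Y^{n_k}_{1-u_{k-1}}-\Pi_{G_{k-1}}(\Pi_{G_k}(\xi))\longrightarrow0.
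\]
The double projection equals $(\frac12,-\frac12)$ for even $k$ and
$(-\frac12,0)$ for odd $k$, and both points lie in $G_0\cap G_1$. Hence
for every $t<1$ both are limit points of $\{Y^n_t\}$, and neither of
them equals $Y_t$.
\end{example}

\end{document}
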